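\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Extremal Plane Curves \\ for the Lin--Wang Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all values of the generalized Crofton integral of Lin and Wang, or equivalently of Arnold's defect $2St+J^+$, on generic plane curves with a given number of double points and a given index. This answers their question about extremal values. The order of growth $n^{3/2}$ was known from the work of Chang and Erickson; we find the exact maximum and minimum for every $n$. We also show that flat torus knots are the only curves attaining the resulting sharp bounds in closed form.
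\end{abstract}

\maketitle

\section{Introduction}

The Casson invariant of a knot is, up to a constant, the difference of two configuration space integrals $I_X$ and $I_Y$. Lin and Wang [LW] discovered that $I_Y$ is an invariant of generic plane curves, and that it generalizes the Crofton integral of a convex curve. For a curve with $n$ double points they put $\alpha=I_Y+n/16-1/24$, expressed $\alpha$ through Arnold's invariants [Ar] by
$$8\alpha=n-(2St+J^+),$$
and proved that $|\alpha|\le n^2/8$ [LW, Theorem 5.5]. Their paper ends with the problem of finding the extremal values and the extremal curves, when the number of double points or the index is fixed.

Sharp bounds for $J^\pm$ and $St$ separately are due to Viro [Vir] and Shumakovich [S]. These are quadratic in $n$, whereas the combination $2St+J^+$, the {\em defect} of Aicardi [Ai] and Arnold, is much smaller. Chang and Erickson [CE1, CE2] proved that it is $O(n^{3/2})$. Extending computations of Hayashi, Hayashi, Sawada and Yamada [HHSY] and of Even-Zohar, Hass, Linial and Nowik [EHLN], they also observed that certain flat torus knots have defect $\pm n^{3/2}/3+O(n)$. To our knowledge this is the best previous result, and it leaves even the leading constant undetermined. The defect is also eight times the average Casson invariant of the knots lying over the curve; see [P], and [Vil] for recent computations.

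We will find the exact set of values of $\alpha$ for every number of double points and every index (Theorem \ref{main}). A consequence in closed form is that, for $n\ge5$,
$$\frac{n\,(3-\sqrt{n+1}\,)}{24}\ \le\ \alpha\ \le\ \frac{(n+2)\sqrt n}{24}.$$
Each of these inequalities is an equality for infinitely many $n$, and then for just one curve on the sphere, a flat torus knot (Theorem \ref{smooth}).

The proof removes one simple loop at a time, as do the simplification algorithm of [CE2] and the computations of [HHSY]. We do not count the moves needed to contract the loop. Instead, we express the change of $\alpha$ as a statistic of the order in which the rest of the curve meets the loop. This statistic can be evaluated on either side of the loop, and a comparison of the two evaluations leads to the exact bound in terms of $n$. The bound involving the index comes from Bennequin's inequality and the Kruskal--Katona theorem.

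The paper is arranged as follows. Section 2 contains the definitions and the two theorems. In Section 3 we derive the formula for removing a loop, and in Section 4 we estimate the statistic that appears in it. The bounds are proved in Section 5. In Section 6 we construct curves with all the permitted values and settle the cases of equality.

\section{The values of the invariant $\alpha$}

As in [LW], a {\em unicursal curve} is an immersion of the circle into the plane whose only singularities are transverse double points. Let $C$ be such a curve, with $n$ double points and index (rotation number) $w$. Choose a base point. Give a double point $x$ the sign $\varepsilon(x)=\pm1$ of the frame formed by the tangent vectors at the first and the second passage through $x$. Put
\begin{equation}\label{defd}
d(C)=-\sum\varepsilon(x)\varepsilon(y),
\end{equation}
the sum being over the unordered pairs of double points whose chords cross in the chord diagram of $C$. Formula (5.1) of [LW], applied to the descending resolution of $C$, together with their formula (5.3), gives
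\begin{equation}\label{dict}
\alpha=\frac n8-\frac d4,\qquad I_Y=\frac1{24}+\frac n{16}-\frac d4,\qquad 2St+J^+=2d.
\end{equation}
See also Polyak [P]. Thus $d$ is independent of the base point. By \eqref{defd} it is an invariant of curves on $S^2=\mathbb R^2\cup\{\infty\}$ under homeomorphisms of $S^2$.

We will use the following facts from [LW, Theorem 5.5]. Adding a kink does not change $d$. Creating two double points by a direct self-tangency increases $d$ by $1$. Passing through a triple point changes $d$ by $\pm1$, according to the sign of the new-born vanishing triangle. That sign depends only on the triangle, the directions of its sides and the cyclic order in which the curve runs through them.

The index is the signed number of Seifert circles of $C$. Hence $|w|\le n+1$ and $w\equiv n+1\pmod 2$. We call a pair $(n,w)$ with these properties {\em admissible}, and put
$$\kappa=\frac{n+1-|w|}2.$$
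Since there are at least $|w|$ Seifert circles, Seifert's algorithm shows that every knot lying over $C$ has genus at most $\kappa$.

We write $[\,\cdot\,]$ for the truth value, $0$ or $1$, of a statement.

\begin{definition}
For $j\ge0$ let
$$h(j)=\binom{\lceil j/2\rceil}2+\big[\,j\in\{2,4,6\}\,\big].$$
Let $l(j)=\binom{\lceil j/2\rceil-1}2$ for $j\ge1$, and $l(0)=0$. Define
\begin{align*}
\phi(n)&=\binom{p+1}3+h(j)&&\text{if } n+1=p^2+j,\quad 0\le j\le 2p,\\
\psi(n)&=\binom q3+l(j)&&\text{if } n=q^2+j,\quad 0\le j\le 2q,\\
\tau(\kappa)&=\binom p3+\binom r2&&\text{if } \kappa=\binom p2+r,\quad 0\le r\le p,
\end{align*}
with the single exception $\phi(2)=0$. When $\kappa$ has more than one such expression, they give the same value of $\tau$.
\end{definition}

The first values are as follows.
$$
\begin{array}{c|ccccccccccccccccc}
n&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16\\ \hline
\phi&0&0&0&1&1&2&2&3&4&4&5&5&6&7&8&10&10\\
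\psi&0&0&0&0&0&0&0&0&0&1&1&1&1&1&2&2&4
\end{array}
$$

\begin{theorem}\label{main}
Let $(n,w)$ be admissible. The values of $d$ on unicursal curves with $n$ double points and index $w$ are exactly the integers satisfying
$$-\min\{\psi(n),\,\tau(\kappa)\}\ \le\ d\ \le\ \min\{\phi(n),\,\kappa+\tau(\kappa)\}.$$
If only $n$ is prescribed, the values are exactly the integers from $-\psi(n)$ to $\phi(n)$.
\end{theorem}

By \eqref{dict}, this also gives all values of $\alpha$, of $I_Y$ and of the defect. For instance, the least and the greatest value of $\alpha$ on curves with $n$ double points are $n/8-\phi(n)/4$ and $n/8+\psi(n)/4$, and $\alpha$ first takes a negative value at $n=13$.

For coprime $p$ and $q$, the {\em flat torus knot} $T(p,q)$ is the curve with polar equation $\rho=2+\cos(q\theta/p)$, $0\le\theta\le2\pi p$. It has $(p-1)q$ double points. By [CE2, Section 2.2] and [HHSY, Proposition 3.1],
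\begin{equation}\label{torus}
d(T(p,p+1))=\binom{p+1}3,\qquad d(T(q+1,q))=-\binom q3.
\end{equation}

\begin{theorem}\label{smooth}
For a unicursal curve $C$ with $n\ge5$ double points,
$$\frac{n\,(3-\sqrt{n+1}\,)}{24}\ \le\ \alpha(C)\ \le\ \frac{(n+2)\sqrt n}{24}.$$
Equality holds on the left if and only if $n=p^2-1$ and $C$ is $T(p,p+1)$, and on the right if and only if $n=q^2$ and $C$ is $T(q+1,q)$, in both cases up to a homeomorphism of $S^2$.
\end{theorem}

\section{A formula for removing a loop}

A {\em loop} of $C$ is a subarc $L$ which starts and ends at a double point $x$ and has no other self-intersection. Every curve with $n\ge1$ has one. The rest of $C$, with its corner at $x$ rounded, is a unicursal curve $C'$. We denote its invariants by $n'$, $w'$ and $\kappa'$.

The four half-branches at $x$ occur in the cyclic order
\begin{equation}\label{cyc}
\text{start of }L,\quad \text{end of }L,\quad \text{end of }C',\quad \text{start of }C'.
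\end{equation}
So both ends of $C'$ lie on one side of $L$. Let $D\subset S^2$ be the disc on the other side. Apart from $x$, the curve $C'$ crosses $L$ in an even number $2k$ of points. We call $k$ the {\em size} of $L$. Parametrize $L$ by $[0,1]$, starting at $x$. Let $u=(u_1,\dots,u_{2k})$ be the parameters of these points, in the order in which $C'$ meets them after leaving $x$. This is the {\em sequence} of $L$. For any sequence of $2k$ distinct numbers in $(0,1)$, put
$$\Delta(u)=\sum_{i<j}(-1)^{i+j+1}[u_i<u_j].$$

\begin{lemma}\label{loop}
We have
$$n=n'+2k+1,\qquad \kappa\ge\kappa'+k,\qquad d(C)=d(C')+\Delta(u).$$
\end{lemma}

\begin{proof}
The first formula is clear, and the second follows from it because $w=w'\pm1$. For the third, put the base point just before the start of $L$. The pairs of double points of $C'$ contribute $d(C')$ to \eqref{defd}. The signs $\varepsilon(u_i)$ alternate, since $C'$ alternately enters and leaves $D$.

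The chord of $x$ crosses the chords of all the $u_i$ and no others, so the pairs containing $x$ contribute $0$. The chord of a double point $y$ of $C'$ crosses that of $u_i$ exactly when $u_i$ lies on the subarc of $C'$ from $y$ to $y$. This subarc is closed and so meets $L$ algebraically zero times. Hence these pairs also contribute $0$. Finally, for $i<j$ the chords of $u_i$ and $u_j$ cross exactly when $u_i<u_j$, and then the pair contributes $-(-1)^{i+j}$.
\end{proof}

For ordered pairs $A=(a,b)$ and $A'=(a',b')$ with four distinct entries, define
$$\langle A,A'\rangle=[a<b']+[b<a']-[a<a']-[b<b'].$$
This is skew-symmetric. The {\em forward arc} of $A$ is the arc of $\mathbb R/\mathbb Z$ running from $a$ to $b$ in the positive direction. Its indicator function is $[a<t]-[b<t]+[a>b]$. So $\langle A,A'\rangle$ equals $1$ if the forward arc of $A$ contains $b'$ but not $a'$, equals $-1$ if it contains $a'$ but not $b'$, and is $0$ otherwise. Up to a sign fixed by the orientations, it is the intersection number of two paths in a disc with the given ends on the boundary.

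Write $a_c=u_{2c-1}$, $b_c=u_{2c}$ and $A_c=(a_c,b_c)$. Grouping the terms of $\Delta$ gives
\begin{equation}\label{inside}
\Delta(u)=\sum_{c}[a_c<b_c]+\sum_{c<c'}\langle A_c,A_{c'}\rangle.
\end{equation}

Assume for the rest of this section that $k\ge1$. Let $g$ be the number of {\em descents} $u_i>u_{i+1}$ of $u$, and let $\bar g=2k-1-g$ be the number of {\em ascents}.

By \eqref{cyc}, we may round $C'$ at $x$ so that it cuts across the corner of $D$, without creating a double point. It then enters $D$ at a parameter $u_{2k+1}=a_{k+1}$ very close to $1$, and leaves at a parameter $u_0=b_0$ very close to $0$. Now $L$ divides $C'$ into arcs, which we name after their ends. In $D$ lie $A_1,\dots,A_k$ and the short arc $A_{k+1}=(u_{2k+1},u_0)$, which meets no other arc. In the complementary disc lie the arcs $B_c=(b_c,a_{c+1})$, $0\le c\le k$. Put
$$E=\sum_{c<c'}\langle A_c,A_{c'}\rangle+\sum_{c<c'}\langle B_c,B_{c'}\rangle.$$
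The terms containing $A_{k+1}$ vanish.

\begin{lemma}\label{two}
We have
$$E=2\Delta(u)-2k+g\qquad\text{and}\qquad |E|\le n'.$$
If $L$ has the least size among the loops of $C$, then $E\ne n'-1$.
\end{lemma}

\begin{proof}
From the definition, $\Delta(u_0,u_1,\dots,u_{2k+1})=\Delta(u)+1$. Apply \eqref{inside} to this longer sequence, whose pairs are the $B_c$, and add \eqref{inside} for $u$. The longer sequence has $2k+1-g$ ascents, so $2\Delta(u)+1=2k+1-g+E$.

Each double point of $C'$ is either a self-intersection of one arc or an intersection of two arcs in the same disc. The number of intersections of two arcs is at least the absolute value of their bracket, and has the same parity. Hence $|E|\le n'$.

Suppose that $E=n'-1$. Then there is exactly one self-intersection, and any two arcs meet at most once. The self-intersection gives a loop $L_1$ of $C$ disjoint from $L$. Any other arc has both ends on $L$, so it meets $L_1$ an even number of times, and therefore not at all. Thus $L_1$ has size $0<k$.
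\end{proof}

The number $E$ is also the writhe of a knot diagram. We recall Bennequin's inequality [Be]: if a knot of genus $\gamma$ is the closure of a braid with $m$ strands and exponent sum $e$, then $|e|-m+1\le2\gamma$.

\begin{lemma}\label{benn}
We have $-\kappa'\le\Delta(u)\le k+\kappa'$.
\end{lemma}

\begin{proof}
Lift $C'$ to a knot $K\subset S^2\times\mathbb R\subset S^3$ as follows. The height decreases strictly along $A_1,\dots,A_{k+1}$, taken in this order, and increases strictly along $B_0,\dots,B_k$. Consecutive arcs are joined by vertical segments over the points $u_i$. The genus of $K$ is at most $\kappa'$.

No two points over the interior of the same disc have the same height. So any homotopy of the arcs inside their discs, with ends fixed, lifts to an isotopy of $K$. For $c<c'$, the signs of the crossings of $A_c$ with $A_{c'}$ add up to $\eta\langle A_c,A_{c'}\rangle$, where $\eta=\pm1$ depends only on the side of $L$ on which $D$ lies. The same holds for the arcs $B_c$, with the same $\eta$, because both the side and the order of the heights are reversed. Thus, whenever all the arcs are embedded and in general position, the diagram has writhe $\eta E$.

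Redraw each arc close to $L$, so that it moves steadily in the direction of $L$ through less than a full turn. The diagram becomes a closed braid. Its number of strands is the number of descents of $(u_0,\dots,u_{2k+1},u_0)$, namely $g+1$. Moving against the direction of $L$ instead, we obtain a closed braid with $2k+1-g$ strands. Bennequin's inequality gives
$$E-g\le2\kappa'\qquad\text{and}\qquad -E-2k+g\le2\kappa'.$$
By Lemma \ref{two}, the left sides are $2\Delta(u)-2k$ and $-2\Delta(u)$.
\end{proof}

\section{The combinatorics of the statistic $\Delta$}

Let $u$ be any sequence of $2k$ distinct numbers in $(0,1)$, with $g$ descents and $\bar g$ ascents. We call $u$ {\em positive} if
$$a_k<\dots<a_1<b_k<\dots<b_1,$$
and {\em negative} if
$$b_1<\dots<b_k<a_1<\dots<a_k.$$
The empty sequence is both, and has $\Delta=0$.

\begin{proposition}\label{comb}
For $k\ge1$ the following hold.

(1) $\Delta(u)\le\binom{k+1}2$, with equality exactly when $u$ is positive.

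(2) $2\Delta(u)\le k(g+2)$.

(3) If $g\ne k-1$, then $\Delta(u)\le\binom k2+1$.
\end{proposition}

\begin{proof}
(1) This follows from \eqref{inside}. Equality means that $a_{c'}<a_c<b_{c'}<b_c$ for all $c<c'$, and that $a_c<b_c$ for all $c$.

For the other parts, let $u^c$ be $u$ with $a_c$ and $b_c$ deleted, and put $v_c=\Delta(u)-\Delta(u^c)$. Let $e$ be the number of $c$ with $a_c>b_c$. By \eqref{inside},
\begin{equation}\label{sumv}
2\Delta(u)=k-e+\sum_c v_c.
\end{equation}

{\em Claim:} $v_c\le\min\{g+1,\bar g\}$.

{\em Proof of the claim:} Let $e_-$ be the number of $c'<c$ such that the forward arc of $A_{c'}$ contains $b_c$ but not $a_c$. Let $e_+$ be the number of $c'>c$ such that it contains $a_c$ but not $b_c$. By \eqref{inside}, $v_c\le[a_c<b_c]+e_-+e_+$.

Let a point travel on $\mathbb R/\mathbb Z$ through $u_1,\dots,u_{2k}$, going from $u_i$ to $u_{i+1}$ along the forward arc in step $i$. It passes $0$ once in each descent and at no other time. It must pass $0$ between two visits to the same place. It visits $b_c$ at least $e_-+1$ times up to the end of step $2c-1$, and it visits $a_c$ at least $e_++1$ times from the beginning of that step on. Hence $e_-+e_+\le g+[a_c>b_c]$, and $v_c\le g+1$.

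Now let the point use the complementary arcs, so that it passes $0$ exactly in the ascents. It visits $a_c$ at least $e_-+1$ times up to the beginning of step $2c-1$, and $b_c$ at least $e_++1$ times from the end of that step on. Hence $e_-+e_++[a_c<b_c]\le\bar g$. The claim is proved.

(2) This follows from the claim and \eqref{sumv}.

(3) We use induction on $k$. If $k=1$, then $g=1$ and $\Delta=0$. Let $k\ge2$. Since $g\ne k-1$, the claim gives $v_c\le k-1$ for every $c$. If some $u^c$ does not have exactly $k-2$ descents, then
$$\Delta(u)\le\binom{k-1}2+1+(k-1)=\binom k2+1.$$

So suppose that every $u^c$ has $k-2$ descents. Let $s_c$ be the number of descents among the steps $2c-2$, $2c-1$, $2c$, where the steps $0$ and $2k$ are ignored. Then $\sum s_c=2g-e$. Passing from $u$ to $u^c$ lowers the number of descents by $s_c$ if $c=1$ or $c=k$, and by $s_c-[b_{c-1}>a_{c+1}]$ otherwise. This number is always $0$, $1$ or $2$, so $g=k$ or $g=k-2$.

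If $g=k$, then $s_c\ge2$ for all $c$, which forces $e=0$. But $s_1\ge2$ implies $a_1>b_1$, a contradiction. If $g=k-2$, then $s_1=s_k=0$ and $s_c\le1$ for the other $c$. So $2(k-2)-e\le k-2$, that is, $e\ge k-2$. Now \eqref{sumv} gives $2\Delta(u)\le2+k(k-1)$.
\end{proof}

Replacing each $u_i$ by $1-u_i$ interchanges $g$ and $\bar g$. It also replaces $\Delta$ by $k-\Delta$, since $\sum_{i<j}(-1)^{i+j+1}=k$. This gives the following.

\begin{corollary}\label{combneg}
For $k\ge1$ the following hold.

(1) $-\Delta(u)\le\binom k2$, with equality exactly when $u$ is negative.

(2) $-2\Delta(u)\le k\bar g$.

(3) If $\bar g\ne k-1$, then $-\Delta(u)\le\binom{k-1}2$.
\end{corollary}

\section{Bounds for unicursal curves}

The three propositions of this section are proved by induction on $n$, using Lemma \ref{loop}. We write $\Delta$ for $\Delta(u)$. Curves with $n\le2$ have no crossing chords, so that $d=0$ for them.

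\begin{proposition}\label{index}
We have $-\tau(\kappa)\le d(C)\le\kappa+\tau(\kappa)$.
\end{proposition}

\begin{proof}
By the Kruskal--Katona theorem [Kr, Ka], a graph with $m$ edges has at most $\tau(m)$ triangles. Equality holds for the first $m$ edges in the list $12,13,23,14,24,34,\dots$. In this graph the vertices $1,\dots,k$ span $\min\{m,\binom k2\}$ edges. Joining a new vertex to them shows that
$$\tau(m+k)\ge\tau(m)+\min\Big\{m,\binom k2\Big\}.$$
By Lemma \ref{benn}, Proposition \ref{comb} (1) and Corollary \ref{combneg} (1), both $\Delta-k$ and $-\Delta$ are at most $\min\{\kappa',\binom k2\}$. So both are at most $\tau(\kappa'+k)-\tau(\kappa')$. Since $\kappa\ge\kappa'+k$ and $\tau$ is nondecreasing, the induction step follows.
\end{proof}

For the next bound we need some properties of $h$. This function is nondecreasing, and its values at $0,1,\dots,10$ are $0,0,1,1,2,3,4,6,6,10,10$. From this list and the definition we obtain:
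\begin{enumerate}
\item[(a)] $\binom{\lceil i/2\rceil}2\le h(i)\le\binom{\lfloor i/2\rfloor+1}2$;
\item[(b)] $h(i+2)-h(i)=\lceil i/2\rceil$, except that it is $1$ for $i=0$ and $2$ for $i=6$; in particular it lies between $1$ and $\lfloor i/2\rfloor+1$;
\item[(c)] $h(j)-h(j-4)\ge\lceil j/2\rceil$ for $j\ge4$;
\item[(d)] $h(j)\ge\lfloor(3j-2)/4\rfloor$.
\end{enumerate}
Also $h(2p)<h(2p+1)=\binom{p+1}2$ for $p\ge2$. Together with (b) and the first values of $\phi$, this shows that $\phi$ is nondecreasing, that $\phi(p^2-2)<\phi(p^2-1)$ for $p\ge2$, and that $\phi(m)<\phi(m+4)$ for all $m$. Hence
\begin{equation}\label{drop}
\phi(p^2-1-s)\le\binom{p+1}3-\lceil s/4\rceil\qquad(1\le s\le p^2-1).
\end{equation}

\begin{proposition}\label{upper}
We have $d(C)\le\phi(n)$. If equality holds and $n=p^2-1\ge3$, then $C$ has a loop of size $p-1$ with a positive sequence.
\end{proposition}

\begin{proof}
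Let $n\ge3$, and write $n+1=p^2+j$ with $0\le j\le2p$. Choose a loop of least size $k$. We must show that
\begin{equation}\label{goal}
\Delta\le\phi(n)-\phi(n').
\end{equation}
The exception $\phi(2)=0$ can only increase the right side.

{\em Case 1: $k\le p-1$.} Here we use $\Delta\le\binom{k+1}2$. If $j=i+2k+1$ with $i\ge0$, then $n'+1=p^2+i$. By (a),
$$h(j)\ge\binom{\lfloor i/2\rfloor+k+1}2\ge h(i)+\binom{k+1}2,$$
which gives \eqref{goal}. If $j\le2k$, then $n'+1=(p-1)^2+j'$, where $j'=j+2(p-1-k)\le2(p-1)$. By (b),
\begin{equation}\label{tele}
h(j')-h(j)\le(k+1)+(k+2)+\dots+(p-1)=\binom p2-\binom{k+1}2.
\end{equation}
So $\phi(n)-\phi(n')\ge\binom p2+h(j)-h(j')\ge\binom{k+1}2$.

{\em Case 2: $k=p+t$ with $t\ge0$.} Now $n'+1=(p-1)^2+j-2t-2$. If $g\le p-3-t$, Proposition \ref{comb} (2) gives $2\Delta\le(p+t)(p-1-t)\le p(p-1)$. If $g\ge p-2-t$, Lemma \ref{two} gives $2\Delta\le n-1-g\le p(p-1)+j+t$. In either event,
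\begin{equation}\label{long}
\Delta\le\binom p2+\Big\lfloor\frac{j+t}2\Big\rfloor.
\end{equation}

Suppose first that $s=2t+2-j\ge1$. Then $p\ge3$, as $n'\ge0$. By \eqref{drop} and (d),
$$\phi(n)-\phi(n')\ge\binom p2+h(j)+\Big\lceil\frac s4\Big\rceil\ge\binom p2+\Big\lfloor\frac{3j-2+s}4\Big\rfloor.$$
Since $(3j-2+s)/4=(j+t)/2$, this proves \eqref{goal}.

Suppose next that $j\ge2t+2$. It is enough to show that
\begin{equation}\label{need}
\Delta-\binom p2\le h(j)-h(j-2t-2).
\end{equation}
If $t\ge1$, then by (b) and (c) the right side is at least $\lceil j/2\rceil+t-1\ge\lfloor(j+t)/2\rfloor$. If $t=0$ and $j$ is odd, the right side is $\lfloor j/2\rfloor$. In both cases \eqref{long} suffices.

There remains the case $t=0$, $j=2r\ge2$. By (b), the right side of \eqref{need} is at least $\max\{1,r-2\}$. If $g\ne p-1$, Proposition \ref{comb} (3) gives $\Delta-\binom p2\le1$. If $g=p-1$, then by Lemma \ref{two}
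$$n'-E=p(p-1)+2r-1-2\Delta.$$
This number is odd and nonnegative, and by the choice of the loop it is not $1$. So it is at least $3$, and $\Delta-\binom p2\le r-2$. The induction is complete.

Finally let $j=0$. If $k=0$, then \eqref{goal} is strict because $\phi(p^2-2)<\phi(p^2-1)$. If $1\le k\le p-2$, then \eqref{tele} is strict. If $k\ge p$, then \eqref{goal} is strict because (d) is strict for $j=0$. Thus $d(C)=\phi(n)$ forces $k=p-1$ and $\Delta=\binom p2$, and the sequence is positive by Proposition \ref{comb} (1).
\end{proof}

\begin{proposition}\label{lower}
We have $-d(C)\le\psi(n)$. If equality holds and $n=q^2\ge9$, then $C$ has a loop of size $q-1$ with a negative sequence.
\end{proposition}

\begin{proof}
The functions $l$ and $\psi$ are nondecreasing, and $l(i)\le\binom{\lfloor i/2\rfloor}2$. The difference $l(i+2)-l(i)$ equals $\lceil i/2\rceil-1$ for $i\ge1$ and $0$ for $i=0$; in particular it is at most $\lfloor i/2\rfloor$. Let $n=q^2+j\ge3$ with $0\le j\le2q$, and take any loop. We must show that $-\Delta\le\psi(n)-\psi(n')$.

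{\em Case 1: $k\le q-1$.} We use $-\Delta\le\binom k2$. If $j=i+2k+1$ with $i\ge0$, then $n'=q^2+i$, and
$$l(j)=\binom{\lfloor i/2\rfloor+k}2\ge l(i)+\binom k2.$$
If $j\le2k$, then $n'=(q-1)^2+j'$ with $j'=j+2(q-1-k)\le 2(q-1)$, and
\begin{equation}\label{teleneg}
l(j')-l(j)\le k+(k+1)+\dots+(q-2)=\binom{q-1}2-\binom k2.
\end{equation}
Either way, $\psi(n)-\psi(n')\ge\binom k2$.

{\em Case 2: $k=q+t$ with $t\ge0$.} Now $n'=(q-1)^2+j-2t-2$, and Lemma \ref{two} gives
\begin{equation}\label{negtwo}
-2\Delta=-E-1-\bar g\le n'-1-\bar g.
\end{equation}
If $\bar g\ge q-2-t$, this is at most $q^2-3q+j-t$. If $\bar g\le q-3-t$, Corollary \ref{combneg} (2) gives $-2\Delta\le(q+t)(q-3-t)\le q^2-3q$. Therefore
\begin{equation}\label{longneg}
-\Delta\le\binom{q-1}2-1+\Big\lfloor\frac{\max\{j-t,0\}}2\Big\rfloor.
\end{equation}

If $j\le1$, then $\psi(n)-\psi(n')\ge\binom{q-1}2>-\Delta$. If $j\ge2$, then $n'\le(q-1)^2+j-2$, and so
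$$\psi(n)-\psi(n')\ge\binom{q-1}2+l(j)-l(j-2)=\binom{q-1}2+\max\{\lceil j/2\rceil-2,\,0\}.$$
By \eqref{longneg} this suffices unless $t=0$ and $j$ is even. In that case, if $\bar g\ne q-1$, we have $-\Delta\le\binom{q-1}2$ by Corollary \ref{combneg} (3). If $\bar g=q-1$, then \eqref{negtwo} gives $-2\Delta\le q^2-3q+j-1$. The right side is odd, so $-\Delta\le\binom{q-1}2+j/2-2$. The induction is complete.

Finally let $j=0$ and $q\ge3$. The required inequality is strict for $k=0$, since $\psi(q^2-1)<\psi(q^2)$. It is strict for $1\le k\le q-2$, since then \eqref{teleneg} is strict. We have seen that it is strict for $k\ge q$. So $-d(C)=\psi(n)$ forces $k=q-1$ and $-\Delta=\binom k2$, and Corollary \ref{combneg} (1) applies.
\end{proof}

\section{Extremal curves}

A word in $\sigma_1,\dots,\sigma_{m-1}$ describes a flat braid with $m$ strands, in which the crossings are double points. If its closure in an annulus of $S^2$ has one component, we call the closure a {\em braided curve}. If the word has length $n_0$, we put $\kappa_0=(n_0+1-m)/2$.

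\begin{lemma}\label{fill}
Suppose that a braided curve has invariants $n_0$, $\kappa_0$ and $d_0$. Let $(n,w)$ be admissible, with $n\ge n_0$ and $\kappa\ge\kappa_0$. Then every integer between $0$ and $d_0$, inclusive, is the value of $d$ on a unicursal curve with $n$ double points and index $w$.
\end{lemma}

\begin{proof}
The Seifert circles of the braided curve are $m$ parallel circles. By choosing the point at infinity, we can therefore give it any of the indices $m,m-2,\dots,-m$. A kink changes the index by $+1$ or $-1$, as we please. Adding $n-n_0$ kinks, we obtain every admissible index with $|w|\le m+n-n_0$, that is, with $\kappa\ge\kappa_0$. This realizes $d_0$.

Consider the following operations on words: commuting distant letters, applying a braid relation, deleting a square $\sigma_i^2$, and deleting the last strand together with $\sigma_{m-1}$ when this letter occurs exactly once. None of them increases $n_0$ or $\kappa_0$, and each changes $d$ by at most $1$. So it is enough to show that they reduce the curve to a circle.

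We recall the standard argument, by induction on $m$, that the first three operations turn any word into one containing $\sigma_{m-1}$ at most once. We may assume that $\sigma_{m-2}$ occurs at most once between two consecutive letters $\sigma_{m-1}$. If it does not occur, these two letters can be brought together and deleted. If it occurs once, commutations and a braid relation replace them by a single $\sigma_{m-1}$.

Since our closure has one component, exactly one $\sigma_{m-1}$ remains when $m\ge2$. We delete the last strand and repeat.
\end{proof}

Call a loop of a braided curve {\em positive} (respectively, {\em negative}) if it runs once around the annulus and its sequence is positive (respectively, negative).

\begin{lemma}\label{double}
Let $C$ be a braided curve with a positive (respectively, negative) loop of size $k$, and let $k^+$ be $k$ or $k+1$. Then there is a braided curve with one more strand, having a positive (respectively, negative) loop of size $k^+$ whose removal gives $C$.
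\end{lemma}

\begin{proof}
Let $L$, $x$, $D$ and $C'$ be as in Section 3. We will draw a simple closed curve $L^+$ close to $L$, going around the annulus in the same direction. We will also choose a point $y$ of $C$ where $C$ and $L^+$ run side by side. Replacing the two parallel segments at $y$ by a crossing gives a braided curve in which $L^+$ is a loop, with remainder $C$. Its sequence is read with both $L^+$ and $C$ starting at $y$.

For $k^+=k$, let $L^+$ run just inside $D$, and take $y$ on $L$ just after $x$. The sequence is ordered in the same way as that of $L$.

For $k^+=k+1$, let $L^+$ run just inside $D$ past the first $k$ intersection points on $L$. It then crosses $L$ at a point $a_0$, runs just outside $D$ past the last $k$ intersection points, and crosses $L$ again at a point $b_0$ shortly before $x$.

In the positive case, take $y$ on $L$ just after $x$. Starting from $y$, the curve $C$ meets $L^+$ at $a_0$, at $b_0$, and then near $a_1,b_1,\dots,a_k,b_k$. The order of these points on $L^+$ is
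$$a_k<\dots<a_1<a_0<b_k<\dots<b_1<b_0.$$

In the negative case, take $y$ near the end of $C'$. By \eqref{cyc}, this part of $C'$ runs beside the part of $L^+$ just before $b_0$. Starting from $y$, the curve $C$ meets the points in the same order as before. Their order on $L^+$ is now
$$b_0<b_1<\dots<b_k<a_0<a_1<\dots<a_k.$$
These sequences are positive and negative, respectively.
\end{proof}

The closure of $\sigma_1$ is a circle with a negative loop of size $0$ added. The closure of $\sigma_1^3$ is a circle with a positive loop of size $1$ added. So we can make the following definition.

Let $\lambda=\binom p2+r$ with $1\le r\le p$. Let $X_\lambda$ be obtained from a circle by adding positive loops of sizes $1,\dots,p-1$ and $r$, in nondecreasing order. Let $Y_\lambda$ be obtained in the same way from negative loops of sizes $0,1,\dots,p-1$ and $r$. Let $X_0$ and $Y_0$ be the circle.

For $p\ge2$ and $1\le r\le\min\{p,3\}$ we need one more curve $Z_\lambda$. Start from $X_{\binom p2}$. It has $p$ strands and $p^2-1$ double points, and by Lemma \ref{loop} its invariant is $d_1=\binom{p+1}3$. For $r=1,2$, insert $\sigma_1^{2r}$ into its word; this increases $d$ by $r$.

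For $r=3$, put $\beta=\sigma_1\sigma_2\sigma_1$ and $\beta'=\sigma_2\sigma_1\sigma_2$, and insert a product of two such factors at a fixed place. Both $\beta\beta$ and $\beta'\beta'$ arise from three direct self-tangencies, so they give $d_1+3$. Changing the first factor from $\beta$ to $\beta'$ is a passage through a triple point. It changes $d$ by a number $\eta=\pm1$ which does not depend on the second factor, as $\beta$ and $\beta'$ induce the same permutation. So $\beta'\beta$ gives $d_1+3+\eta$, and $\beta\beta'$ gives $d_1+3-\eta$. We take the one that gives $d_1+4$.

By Lemma \ref{loop}, Proposition \ref{comb} (1) and Corollary \ref{combneg} (1), these curves have the following invariants.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
&m&n_0&\kappa_0&d\\ \hline
X_\lambda&p+1&p^2+2r&\lambda&\binom{p+1}3+\binom{r+1}2=\lambda+\tau(\lambda)\\
Y_\lambda&p+2&p^2+2r+1&\lambda&-\binom p3-\binom r2=-\tau(\lambda)\\
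Z_\lambda&p&p^2+2r-1&\lambda&\binom{p+1}3+h(2r)
\end{array}
$$

\begin{proof}[Proof of Theorem \ref{main}]
The inequalities are Propositions \ref{index}, \ref{upper} and \ref{lower}. It remains to realize the values.

Write $n+1=p^2+j$ with $0\le j\le2p$. If $p\ge2$ and $j\in\{2,4,6\}$, let $W=Z_\lambda$ with $\lambda=\binom p2+j/2$. Otherwise let $W=X_\lambda$ with $\lambda=\binom p2+\max\{\lceil j/2\rceil-1,0\}$. By the table, $W$ has at most $n$ double points, and $d(W)=\phi(n)$. If $\lambda\le\kappa$, apply Lemma \ref{fill} to $W$. If $\lambda>\kappa$, then $X_\kappa$ has fewer double points than $W$, and we apply the lemma to $X_\kappa$. In both cases we obtain all integers from $0$ to $\min\{\phi(n),\kappa+\tau(\kappa)\}$.

Similarly, write $n=q^2+j$ with $0\le j\le 2q$, and put $\lambda=\binom q2+\max\{\lceil j/2\rceil-1,0\}$. Then $Y_\lambda$ has at most $n$ double points, and $d(Y_\lambda)=-\psi(n)$. Lemma \ref{fill}, applied to $Y_{\min\{\lambda,\kappa\}}$, gives all integers from $-\min\{\psi(n),\tau(\kappa)\}$ to $0$.

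For the last assertion, take $|w|\le1$. Then $\kappa\ge n/2\ge\lambda$ in both constructions.
\end{proof}

To identify the extremal curves we need one more lemma.

\begin{lemma}\label{rigid}
Suppose that $C$ maximizes $d$ among the curves with $n$ double points. Let a disc meet $C$ in $m$ embedded arcs, any two of which cross exactly once. Suppose that their initial points are consecutive on the boundary, and lie there in the order in which $C$ traverses the arcs. Then the arrangement of the arcs in the disc is determined, up to isotopy, by their labelled ends. The same holds if $C$ minimizes $d$.
\end{lemma}

\begin{proof}
The arrangement is the flat braid of a reduced word for the longest permutation of $m$ letters. Number the strands in the order of traversal. Any three strands form either $\sigma_1\sigma_2\sigma_1$ or $\sigma_2\sigma_1\sigma_2$; we call this the {\em type} of the triple. The types determine the order of the double points on each strand, and hence the arrangement.

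Any two reduced words for a permutation are related by commutations and braid relations [M]. A braid relation changes the type of exactly one triple. All triples have the same directions and the same order of traversal, so the sign of a vanishing triangle depends only on its type. Hence, when the arrangement varies and the rest of $C$ is fixed,
$$d=\text{constant}+\eta\cdot\#\{\text{triples of type }\sigma_1\sigma_2\sigma_1\},$$
where $\eta=\pm1$ depends only on the labelled ends. In the word
$$(\sigma_1)(\sigma_2\sigma_1)\cdots(\sigma_{m-1}\cdots\sigma_1)$$
all triples have the first type, and in its mirror image all have the second. So one of these two arrangements is the only maximizer, and the other is the only minimizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Put
$$F(N)=\frac{(N-1)\sqrt N}6,\qquad G(N)=\frac{\sqrt N(\sqrt N-1)(\sqrt N-2)}6.$$
By \eqref{dict}, the two inequalities say that $d\le F(n+1)$ and $-d\le G(n)$. Both functions are convex for $N\ge1$, and
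$$F(p^2)=\binom{p+1}3,\qquad F'(p^2)=\frac p4-\frac1{12p},$$
$$G(q^2)=\binom q3,\qquad G'(q^2)=\frac{q-2}4+\frac1{6q}.$$
For $p\ge3$ and $1\le j\le2p$ we have $h(j)/j\le\max\{(2p-1)/8,\,2/3\}<F'(p^2)$. For $q\ge2$ and $1\le j\le2q$ we have $l(j)/j\le(q-2)/4<G'(q^2)$. One checks directly that $\phi(n)<F(n+1)$ for $n=5,6,7$. So, for $n\ge5$, we have $\phi(n)\le F(n+1)$ with equality only when $n+1$ is a square, and $\psi(n)\le G(n)$ with equality only when $n$ is a square. In view of \eqref{torus}, it remains to prove that the extremal curve is unique in these cases.

Let $n=q^2\ge9$ and $d(C)=-\psi(n)$. By Proposition \ref{lower}, $C$ has a loop $L$ of size $k=q-1$ with a negative sequence. Then $g=k$ and $\Delta=-\binom k2$, so $E=-k^2=-n'$. The proof of Lemma \ref{two} shows that all the arcs $A_c$ and $B_c$ are embedded, and that two arcs in the same disc cross once if their bracket is nonzero and are disjoint otherwise. The order of their ends on $L$ is
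$$b_0<b_1<\dots<b_k<a_1<\dots<a_k<a_{k+1}.$$
So Lemma \ref{rigid} applies to $A_1,\dots,A_k$ in a slightly shrunken copy of $D$, and to $B_0,\dots,B_k$ in a slightly shrunken copy of the complementary disc. In the annulus between these two discs, $C$ is determined by the sequence of $L$. Hence $C$ is determined by $q$, up to a homeomorphism of $S^2$.

Let $n=p^2-1\ge8$ and $d(C)=\phi(n)$. By Proposition \ref{upper}, $C$ has a loop $L$ of size $k=p-1$ with a positive sequence. Now $g=k-1$ and $E=k^2-1=n'$, so the arcs are again embedded and cross as their brackets prescribe. Lemma \ref{rigid} applies to $A_1,\dots,A_k$. The ends of the arcs $B_c$ occur in the cyclic order
$$b_k,\dots,b_1,\ a_{k+1},\ b_0,\ a_k,\dots,a_1.$$
So any two of these arcs cross once, except $B_0$ and $B_k$. In $C$, these two arcs continue to $x$ and cross there. Enlarge the outer disc to contain a neighborhood of $x$. This adds the missing crossing and interchanges the ends $a_{k+1}$ and $b_0$. Lemma \ref{rigid} now applies to the outer disc too, and $C$ is determined by $p$ as before.
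\end{proof}

We have described the extremal curves completely only when $n$ or $n+1$ is a square; for other $n$ we have given the extremal values and some curves attaining them. It would also be interesting to know whether Proposition \ref{index} remains true with $\kappa$ replaced by the genus of the surface that Seifert's algorithm builds on $C$. Lemma \ref{benn} holds for this genus, with the same proof. But removing a loop of size $k$ may lower this genus by less than $k$, so our induction does not apply.

\end{document}
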